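\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\vol}{vol}

\title{The structure of sets lying in long progressions modulo many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the set of integers in $[0,N]$ that lie in a prescribed arithmetic progression of length at most $p^\theta$ modulo each prime $p\in[y,2y]$, where $(\log N)^{O(1)}\le y\le N$. Croot, Mao and Yip proved that $A$ is an arithmetic progression if $\theta<1/2$, and asked for its structure when $\theta$ is larger. We show that for every $\theta<1$ the set $A$ is exactly a convex progression, of rank at most $1/(1-\theta)$. If generalized arithmetic progressions of rank $k$ are prescribed instead, we show that $A$ lies in a single generalized arithmetic progression of rank at most $k/(1-\theta)$ and volume $O(y^\theta)$. A converse shows that the ranks and the exponents in our volume bounds are optimal. We also treat sets that are only partly contained in the prescribed progressions, with an application to subset sums.
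\end{abstract}

\maketitle

\section{Introduction}

The inverse sieve problem asks for a description of the sets of integers that occupy few residue classes modulo many primes; see \cite{CMPY,GH,HV,Walsh}. One basic case is that in which the permitted classes form a progression. Here Green and Harper \cite{GH} and Shao \cite{Shao} improved the classical sieve bounds, and Croot, Mao and Yip \cite{CMY} found that for short progressions the sifted set can be described exactly.

We use the following setting throughout. Write $\Z_p=\Z/p\Z$, and write $B_p$ for the image in $\Z_p$ of a set $B\subseteq\Z$. Let $2\le y\le N$, let $\cP$ be a set of primes in $[y,2y]$, and put
\[
X=X(\cP)=\frac{|\cP|\log y}{\log N}.
\]
Then $X\le y$, and $X\asymp y/\log N$ if $\cP$ contains all the primes in $[y,2y]$. Given sets $R_p\subseteq \Z_p$, the \emph{sifted set} is
\[
A=\{n\in\Z\cap[0,N]:\ n \bmod p\in R_p\text{ for all }p\in\cP\}.
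\]

The main theorem of \cite{CMY} says that if each $R_p$ is an arithmetic progression with $|R_p|\le p^{1/2-\eps}+1$, and $X\ge Cy^{1-2\eps}$, then $A$ is an arithmetic progression of length at most $(2y)^{1/2-\eps}+1$. This conclusion is false for progressions of length $p^\theta$ with $\theta>1/2$. In that range the results of \cite{CMY} require $A$ to be large, or to be dense in some progression. Question~(3) of \cite[Section 1.3]{CMY} asks for the true structure, and suggests that $A$ may be approximately a convex progression of rank at most $r-1$ when $\theta<1-1/r$. We prove this in an exact form. We then treat progressions $R_p$ of any rank, again with no assumption on the size of $A$.

\subsection{Main results}

A \emph{convex progression of rank $d$} is a set $a+\phi(K\cap\Z^d)$, where $a\in\Z$, $K\subset\R^d$ is a $d$-dimensional convex polytope with vertices in $\Z^d$, and $\phi:\Z^d\to\Z$ is a homomorphism that is injective on $K\cap\Z^d$. Its \emph{volume} is $\vol(K)$; a point has rank $0$ and volume $1$. Unlike \cite{CMY}, we do not ask that $K$ be symmetric, since no exact theorem would then be possible (Section~\ref{sec:form}).

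\begin{theorem}\label{thm:main}
Let $r$ be a positive integer, let $L\ge1$, and suppose that
\[
X>16rL^{1+1/r}.
\]
For each $p\in\cP$, let $R_p$ be an arithmetic progression with $|R_p|\le L$. If the sifted set $A$ is nonempty, then it is a convex progression of some rank $d\le r$ and of volume at most
\[
2L\left(\frac{4L}{X}\right)^{d-1}.
\]
If $d\le1$, then $A$ is an arithmetic progression of length at most $L$. If $d\ge2$, then $|A|\le48L^2/X$.
\end{theorem}

The case $r=1$ gives \cite[Theorem 1.1]{CMY} with $C=128$. For the full set of primes we obtain the following.

\begin{corollary}\label{cor:all}
There is an absolute constant $C$ with the following property. Let $\theta\in(0,1)$, $r=\lfloor1/(1-\theta)\rfloor$ and $\gamma=1-\theta(1+1/r)$, so that $\gamma>0$. Suppose that $(Cr\log N)^{1/\gamma}\le y\le N$, that $\cP$ consists of all primes in $[y,2y]$, and that each $R_p$ is an arithmetic progression with $|R_p|\le p^\theta$. If $|A|\ge2$, then $A$ is a convex progression of rank $d$, where
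\[
1\le d\le\frac1{1-\theta}\qquad\text{and}\qquad |A|\ll_\theta y^{1-d(1-\theta)}(\log N)^{d-1}.
\]
\end{corollary}

Theorem~\ref{thm:main} is uniform in $r$. With $r=\lceil\log 2L\rceil$ it applies once $X\ge CL\log2L$, which is within a logarithm of the range where the larger sieve gives any bound for $|A|$. For all primes and $|R_p|\le p^\theta$, it shows in this range that $A$ is an arithmetic progression whenever $|A|\ge Cy^{2\theta-1}\log N$. The threshold in \cite[Theorem 1.5(1)]{CMY} was of order $y^{(3\theta-1)/2+\eps}$, and the exponent $2\theta-1$ is optimal for $\theta>1/2$.

\subsection{Other extensions}

A \emph{generalized arithmetic progression} (GAP) of rank $k$ in an abelian group is a set
\begin{equation}\label{eq:gap}
R=\{u+z_1e_1+\dots+z_ke_k:\ z_i\in\Z,\ 0\le z_i\le N_i\},
\end{equation}
where the $N_i$ are nonnegative integers. Its \emph{volume} is $\prod_i(N_i+1)$. The sums need not be distinct.

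\begin{theorem}\label{thm:gap}
Let $k$ be a positive integer and $\eps\in(0,1)$. Suppose that $X\ge X_0(k,\eps)$ and $1\le L\le X^{1-\eps}$. For each $p\in\cP$, let $R_p$ be a GAP of rank at most $k$ with $|R_p|\le L$. Then, for some integer $d\ge k$, the sifted set $A$ is contained in a GAP of rank at most $d$ and volume
\[
\ll_{k,\eps}L\left(\frac LX\right)^{(d-k)/k}.
\]
\end{theorem}

In particular the volume is always $O(L)$. It is also at least $1$, which bounds $d$. If $\cP$ consists of all primes in $[y,2y]$, $|R_p|\le p^\theta$, $y\ge(\log N)^{C(k,\theta)}$ and $N$ is large, we get
\[
d\le \frac{k}{1-\theta}.
\]
So the rank does not increase at all when $\theta<1/(k+1)$, which is the rank $k$ analogue of the threshold $1/2$.

The earlier results on GAPs concern a set $S\subseteq A$ with $|S_p|\ge\delta|R_p|$ for all $p\in\cP$. They place $S$ in a GAP of rank $O((k+\log\delta^{-1})^{1+o(1)})$, or in boundedly many translates of a GAP of rank $k$ and size roughly $\delta^{-k-1}|S|$ \cite[Theorems 1.10 and 1.11]{CMY}. Question~(1) of \cite[Section 1.3]{CMY} asks whether one GAP of rank $k$ suffices. Take $L=\max|R_p|\le\delta^{-1}|S|$ in Theorem~\ref{thm:gap}. It shows that one GAP of rank $k$ and volume $O(\delta^{-1}|S|)$ suffices whenever $\delta\ge C(k,\eps)(L/X)^{1/k}$. This covers the whole range of \cite[Theorem 1.11]{CMY}.

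Theorem~\ref{thm:gap} has a converse (Proposition~\ref{prop:converse}), and together they give a local--global formula valid for every set. Let $V_d(S)$ be the least volume of a GAP of rank at most $d$ in $\Z$ containing $S$. Let $\ell_k(S,p)$ be the least cardinality of a GAP of rank at most $k$ in $\Z_p$ containing $S_p$.

\begin{corollary}\label{cor:formula}
Fix $k\ge1$, and let $y\to\infty$ with $y\le N$ and $\log N=y^{o(1)}$. Uniformly over nonempty sets $S\subseteq\Z\cap[0,N]$,
\[
\max_{y\le p\le2y}\ell_k(S,p)=y^{o(1)}\inf_{d\ge k}V_d(S)^{k/d}\,y^{1-k/d}.
\]
\end{corollary}

The introduction of \cite{CMY} points out that in applications a set is often only mostly contained in $R_p$, and that the theorems there do not then apply. Our last theorem covers this situation.

\begin{theorem}\label{thm:robust}
Assume the hypotheses of Theorem~\ref{thm:gap}. Let $S\subseteq\Z\cap[0,N]$ and $\beta\in(0,1]$, and suppose that for each $p\in\cP$ at least $\beta|S|$ elements of $S$ lie in $R_p$ modulo $p$. Then, for some integer $d\ge k$, at least $(\beta-2/\log\log X)|S|$ elements of $S$ lie in a GAP of rank at most $d$ and volume
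\[
\ll_{k,\eps}L\left(\frac{L}{X^{1-o(1)}}\right)^{(d-k)/k}.
\]
Here $o(1)\to0$ as $X\to\infty$ with $k$ and $\eps$ fixed.
\end{theorem}

This applies to the question on subset sums that motivated \cite{CMY}. Let $C_p(x)$ be the number of subsets of $S$ whose sum is congruent to $x$ modulo $p$.

\begin{corollary}\label{cor:sums}
Fix $\sigma\in(0,1)$, and let $y\to\infty$ with $y\le N$ and $\log N=y^{o(1)}$. Let $S\subseteq\Z\cap[0,N]$ with $|S|\ge y^\sigma$. Suppose that for each prime $p\in[y,2y]$ there is an $x$ with $|pC_p(x)/2^{|S|}-1|\ge1/2$. Then all but $o(|S|)$ elements of $S$ lie in a GAP of rank at most $d$ and volume at most $y^{1-d\sigma/2+o(1)}$, for some integer $1\le d\le2/\sigma-2$. In particular, this GAP is an arithmetic progression if $\sigma>1/2$.
\end{corollary}

\subsection{Methods and related ideas}

As in \cite{CMY}, we apply the larger sieve to enlargements of $A$. For Theorem~\ref{thm:main} we first lift $A$ to a lattice with one coordinate for each prime. This is Ruzsa's way of treating Bohr sets \cite{Ruzsa}; the principle that a Bohr set of slow growth is a convex progression appears in Sanders \cite[Section 11]{Sanders}. A volume comparison then gives the optimal rank.

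For Theorem~\ref{thm:gap} we apply Freiman's theorem to an iterated sumset and scale the result down, as in \cite{NV,TVjohn}, and we lower the rank by projecting along short relations, as in \cite{Bilu}. These steps alone can lose a power of $X$ in the volume. The main new step removes this loss by taking a fiber product with $R_p$ for one well chosen prime $p$. Theorem~\ref{thm:robust} combines the greedy choice of a dissociated set, as in Tao and Vu \cite{TVlo}, with the passage to subsets of primes used in \cite[Section 6.1]{CMY}.

\subsection{Future directions}

Our upper bounds involve $X\asymp y/\log N$, whereas the examples in Section~\ref{sec:sharp} involve $y$. We do not close this logarithmic gap. In particular we prove nothing when $y<(\log N)^{1/(1-\theta)}$.

Reaching $y=(\log N)^{1+\eps}$ would settle an old problem. Let $\ell=\lfloor\log n\rfloor$, and suppose that every prime up to $2y$ divides $(n+1)\cdots(n+\ell)$. Then the $\gg L^2/\ell$ integers $i+jn$ with $0\le i\le L/3$ and $0\le j\le L/(3\ell)$ lie in an interval of length $L$ modulo each of these primes. So even the bound $|A|\ll L$ in the larger range would show that some prime below $(\log n)^{1+o(1)}$ does not divide the product. Improving the trivial bound $(1+o(1))(\log n)^2$ here is a problem of Erd\H{o}s and Pomerance \cite{Erdos}, which to our knowledge is open.

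\medskip
\textbf{Notation.} The letter $p$ is reserved for primes. For a finite set $B$ and a positive integer $t$, $tB$ is the $t$-fold sumset. For a convex set $K$ and real $t>0$, $tK$ is the dilate. Subscripts on $\ll$ and $O(\cdot)$ list the parameters on which the constant may depend.

\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:sharp} deals with sharpness. Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:gap} in Section~\ref{sec:gap}, and Theorem~\ref{thm:robust} in Section~\ref{sec:robust}. The other two corollaries are deduced in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Since all primes of $\cP$ are at least $y$,
\begin{equation}\label{eq:div}
\#\{p\in\cP:\ p\mid n\}\le\frac{2\log N}{\log y}=\frac{2|\cP|}{X}\qquad(0<|n|\le N^2).
\end{equation}
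This gives the following form of Gallagher's larger sieve \cite{Gallagher}.

\begin{lemma}\label{lem:sieve}
Let $B\subseteq\Z$ have diameter at most $N^2$. If $|B_p|\le M\le X/4$ for every $p\in\cP$, then $|B|\le2M$.
\end{lemma}

\begin{proof}
Count the triples $(b,b',p)\in B^2\times\cP$ with $p\mid b-b'$. By Cauchy--Schwarz and \eqref{eq:div},
\[
\frac{|B|^2}{M}\le|B|+\frac{2|B|^2}{X}\le|B|+\frac{|B|^2}{2M}.\qedhere
\]
\end{proof}

By using generators equal to $0$, any GAP $R$ of rank at most $k$ can be written in the form \eqref{eq:gap} with all $N_i\ge1$. Fix such a form, and for real $t\ge1$ put
\[
R[t]=\{z_1e_1+\dots+z_ke_k:\ z_i\in\Z,\ |z_i|\le tN_i\}.
\]
This GAP of rank $k$ is covered by $\lceil2t\rceil^k$ translates of $R$, so
\begin{equation}\label{eq:growth}
|R[t]|\le(3t)^k|R|.
\end{equation}
If $0\in R$, then $R\subseteq R-R=R[1]$, so every signed sum of at most $t$ elements of $R$ lies in $R[t]$.

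In a real vector space with a given lattice of full rank, we normalize volume so that the lattice has covolume $1$. A compact convex set is \emph{spanning} if its lattice points affinely span the space. Such a set contains a lattice simplex, so in dimension $D$ its volume is at least $1/D!$.

\begin{lemma}\label{lem:geo}
Let $\Gamma$ be a lattice of full rank in a space of dimension $D$, and let $K$ be a convex body in that space.
\begin{enumerate}
\item Some translate of $K$ contains at least $\vol(K)$ points of $\Gamma$. If $K=-K$, then $|K\cap\Gamma|\ge2^{-D}\vol(K)$.
\item If $K$ is spanning, then $|K\cap\Gamma|\le(D+1)!\vol(K)$.
\item If $K=-K$, then $K\cap\Gamma$ lies in a GAP in $\Gamma$ of rank at most $D$ and volume $O_D(|K\cap\Gamma|)$.
\item Let $K=-K$, let $W$ be a subspace spanned by vectors of $\Gamma$, and let $\pi$ be the quotient map by $W$. With respect to the lattices $\pi\Gamma$ and $\Gamma\cap W$,
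\[
\vol(\pi K)\vol(K\cap W)\le2^D\vol(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (1) follows by averaging over translates. For the second, apply the first to $\frac12K$ and take differences. Part (2) follows from Blichfeldt's inequality $|K\cap\Gamma|\le D!\vol(K)+D$ for spanning $K$ \cite{Blichfeldt}. Part (3) is the discrete John theorem \cite[Lemma 3.36]{TVbook}. For (4), the fiber of $K$ over each point of $\frac12\pi K$ contains a translate of $\frac12(K\cap W)$.
\end{proof}

Finally, we need Freiman's theorem in its standard proper form; see \cite{Bilu,TVjohn}.

\begin{theorem}\label{thm:freiman}
Let $Z\subset\Z$ be finite and nonempty with $|Z+Z|\le\kappa|Z|$. Then $Z$ lies in a GAP \eqref{eq:gap} of rank $O_\kappa(1)$ and volume $O_\kappa(|Z|)$ for which the sums $\sum z_ie_i$ with $0\le z_i\le4N_i$ are distinct.
\end{theorem}

\section{Remarks and results concerning sharpness}\label{sec:sharp}

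\subsection{A converse}

Every GAP of the size permitted by our theorems, with $y$ in place of $X$, lies in a sifted set. For $k=1$ this is essentially the pigeonhole construction of \cite[Section 3.3]{CMY}.

\begin{prop}\label{prop:converse}
Let $d\ge k\ge1$, and let $Q\subset\Z$ be a GAP of rank at most $d$ and volume $V$. Then $\ell_k(Q,p)\ll_dV^{k/d}p^{1-k/d}$ for every prime $p$.
\end{prop}

\begin{proof}
Constants here depend on $d$. A translate of $Q$ lies in $\phi(K\cap\Z^d)$, where $\phi:\Z^d\to\Z$ is a homomorphism, $K=\prod[-N_i,N_i]$, all $N_i\ge1$, and $\vol(K)\asymp V$. The lattice $\Lambda=\{x\in\Z^d:p\mid\phi(x)\}$ has index at most $p$. Let $\lambda_1\le\dots\le\lambda_d$ be its successive minima with respect to $K$, attained at independent vectors $v_1,\dots,v_d$. Put $w=d-k$. Minkowski's second theorem gives $\lambda_1\cdots\lambda_d\ll p/V$, and hence $\lambda_1\cdots\lambda_w\ll(p/V)^{w/d}$.

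Let $W$ be the span of $v_1,\dots,v_w$, let $\pi$ be the quotient map, and let $\iota\in\{1,p\}$ be the index of $\Lambda\cap W$ in $\Z^d\cap W$. Since $\pm v_i/\lambda_i\in K$, we have $\vol(K\cap W)\gg\iota/(\lambda_1\cdots\lambda_w)$ with respect to $\Z^d\cap W$. The body $\pi K$ is spanning, so Lemma~\ref{lem:geo}(2) and (4) give
\[
1\le|\pi K\cap\pi\Z^d|\ll\iota^{-1}V^{k/d}p^{1-k/d}.
\]
If $\iota=p$, this shows that the progression $\Z_p$ is small enough. If $\iota=1$, then $\phi$ modulo $p$ factors through $\pi\Z^d\cong\Z^k$, and we apply Lemma~\ref{lem:geo}(3) to $\pi K$.
\end{proof}

\subsection{The ranks and exponents are optimal}\label{sec:example}

Fix $\theta\in(0,1)$ and integers $k\le d\le k/(1-\theta)$. Let $y$ be large, let $N\ge y^{2d}$, and let $\cP$ consist of all primes in $[y,2y]$. Put
\[
g=\lfloor N^{1/d}\rfloor,\qquad M=\lceil y^{1/d-(1-\theta)/k}\rceil,\qquad Q=\Big\{\sum_{j=0}^{d-1}z_jg^j:\ 0\le z_j\le M\Big\}\subseteq[0,N].
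\]
By Proposition~\ref{prop:converse} there are GAPs $R_p\supseteq Q_p$ of rank at most $k$ with $|R_p|\le L$, where $L\asymp y^\theta$. The sifted set contains $Q$, and
\[
|Q|\asymp y^{1-d(1-\theta)/k}\asymp L(L/y)^{(d-k)/k}.
\]
This matches our bounds for rank $d$ up to a power of $\log N$.

A smaller rank is possible only with a much larger volume. Suppose that a GAP of rank less than $d$ and volume $V$ contains $Q$. Since $0\in Q$, the numbers $1,g,\dots,g^{d-1}$ are the images, under a homomorphism, of $d$ lattice points of the corresponding box $\prod[-N_i,N_i]$. These points are linearly dependent. By Cramer's rule they satisfy a nontrivial integer relation with coefficients $|c_j|\le d!\,V$. Then $\sum c_jg^j=0$, so $g$ divides the first nonzero $c_j$. Hence $V\gg_d N^{1/d}\ge y^2$, whereas the volumes in our theorems are $O(y)$.

The same lower bound holds for convex progressions of rank less than $d$. Indeed $\vol(K-K)\ll_d\vol(K)$ \cite{RS}, so by Lemma~\ref{lem:geo}(2) and (3) a convex progression lies in a GAP of no larger rank and volume $O_d(\vol(K))$.

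In particular, take $k=1$, $d=r+1$, $\theta=r/(r+1)$ and $N=\lceil y^{2d}\rceil$. Then $X\asymp_r L^{1+1/r}/\log L$ and the conclusion of Theorem~\ref{thm:main} fails. So the exponent $1+1/r$ cannot be lowered for any $r$.

\subsection{The form of the conclusions}\label{sec:form}

The polytope in Theorem~\ref{thm:main} cannot always be symmetric. Take $A$ as above with $k=1$, $d=2$ and $N=\lceil y^4\rceil$, so that $A$ is not an arithmetic progression. If $A$ and $A\setminus\{\max A\}$ both had a center of symmetry, then all gaps of $A$ would be equal. But the second set is also a sifted set, with $N$ replaced by $\max A-1$.

For $k\ge2$ one can expect only containment. The set $\{0,\dots,2m\}\setminus\{m\}$ is the GAP $\{0,\dots,m-1\}+\{0,m+1\}$. So, at the cost of one prime per point, we can delete an arbitrary subset of $[M,2M]$ from a sifted set $\{0,\dots,2M\}$.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}}\label{sec:main}

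\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R_p=\{u_p+je_p:0\le j<|R_p|\}$ with $e_p\ne0$. Define
\begin{gather*}
\Lambda=\{(n,(j_p)_{p\in\cP})\in\Z\times\Z^{\cP}:\ n\equiv u_p+j_pe_p \pmod p\text{ for all }p\in\cP\},\\
\cB=[0,N]\times\prod_{p\in\cP}[0,|R_p|-1].
\end{gather*}
Then $\Lambda$ is a translate of a lattice, and the first coordinate maps $\Lambda\cap\cB$ bijectively onto $A$. Let $K$ be the convex hull of $\Lambda\cap\cB$, let $E$ be its affine hull, and let $d=\dim E$. As $K\subseteq\cB$, we have $K\cap\Lambda=\cB\cap\Lambda$. An affine identification of $(E,\Lambda\cap E)$ with $(\R^d,\Z^d)$ therefore presents $A$ as a convex progression of rank $d$. It remains to bound $d$ and $\vol(K)$. Put $h=X/(4L)$, so that $h>4rL^{1/r}$.

\begin{claim}
Every translate of $h\cB$ contains at most $2hL$ points of $\Lambda$.
\end{claim}

\begin{proof}[Proof of claim]
On such points, $j_p$ is confined to at most $h(L-1)+1\le hL$ consecutive integers. Since $hL=X/4<p$, the first coordinate $n$ determines every $j_p$. The first coordinates form a set of diameter at most $hN\le N^2$ that meets at most $hL$ classes modulo each $p\in\cP$. Now apply Lemma~\ref{lem:sieve}.
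\end{proof}

Let $K'$ be any polytope of dimension $e$ with vertices in $\Lambda\cap\cB$, and measure volume with respect to the points of $\Lambda$ in its affine hull. By Lemma~\ref{lem:geo}(1), some translate of $hK'$ inside that affine hull contains at least $h^e\vol(K')$ points of $\Lambda$. By the claim,
\begin{equation}\label{eq:vol}
\vol(K')\le2Lh^{1-e}.
\end{equation}
If $d\ge r+1$, we may take $K'$ to be a simplex of dimension $r+1$. Its volume is at least $1/(r+1)!$, so
\[
h^r\le2(r+1)!\,L\le(4r)^rL,
\]
a contradiction. Thus $d\le r$, and \eqref{eq:vol} with $K'=K$ is the stated volume bound.

If $d=0$, then $|A|=1$. If $d=1$, then $A$ is an arithmetic progression with difference between $1$ and $N$. By \eqref{eq:div}, some $p\in\cP$ does not divide this difference. Then $\min(|A|,p)=|A_p|\le L<p$, so $|A|\le L$. If $d\ge2$, then Lemma~\ref{lem:geo}(2) and the inequality $h\ge d+1$ give
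\[
|A|\le2(d+1)!\,Lh^{1-d}\le\frac{12L}{h}=\frac{48L^2}{X}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $L=(2y)^\theta$. Then $16rL^{1+1/r}\le32ry^{1-\gamma}$, while $X\gg y/\log N\ge Cry^{1-\gamma}$. So Theorem~\ref{thm:main} applies if $C$ is large. The bound for $|A|$ follows from the volume bound and Lemma~\ref{lem:geo}(2).
\end{proof}

\section{Generalized arithmetic progressions: Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

The lift used above is not available here, since the generators of $R_p$ may satisfy short relations that vary with $p$. We work instead with the following objects. A \emph{frame} $F=(\Gamma,K,\phi)$ of dimension $D$ consists of a lattice $\Gamma$ of full rank in a $D$-dimensional real vector space, a convex body $K=-K$ in that space, and a homomorphism $\phi:\Gamma\to\Z$. We write
\[
F(t)=\phi(tK\cap\Gamma).
\]

\subsection{Reducing the rank}

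\begin{lemma}\label{lem:reduce}
Let $F$ be a frame of dimension at most $D_0$, let $k$ be a positive integer, and let $H\ge1$. Suppose that $|F(t)|\le Mt^k$ for all real $t\in[1,H]$. Then, for some integer $d$ with $k\le d\le\max(k,D_0)$, the set $F(1)$ lies in a GAP of rank at most $d$ and volume $O_{D_0}(MH^{k-d})$.
\end{lemma}

\begin{proof}
Restricting to the span of $K\cap\Gamma$ leaves $F(1)$ unchanged and does not enlarge any $F(t)$. So we may assume that $K$ is spanning, of dimension $D\le D_0$. Use the norm whose unit ball is $K$. Choose $v_1,\dots,v_s$ in turn, where $v_i$ is a shortest vector of $\ker\phi$ outside the span of its predecessors and $s$ is the rank of $\ker\phi$. Let $\lambda_i$ be the norm of $v_i$, and put $\lambda_0=0$ and $\lambda_{s+1}=\infty$.

Suppose that $1\le t\le H$ and $\lambda_w\le t\le\lambda_{w+1}$. We claim that
\begin{equation}\label{eq:reduce}
F(1)\text{ lies in a GAP of rank at most $D-w$ and volume }O_{D_0}\big(Mt^{k-(D-w)}\big).
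\end{equation}
Let $W$ be the span of $v_1,\dots,v_w$ and let $\pi$ be the quotient map. If two points of $\frac t3K\cap\Gamma$ have the same image under $\phi$, their difference lies in $\ker\phi$ and has norm less than $t\le\lambda_{w+1}$. It therefore lies in $tK\cap W$. Hence
\[
|\tfrac t3K\cap\Gamma|\le|F(t)|\cdot|tK\cap W\cap\Gamma|.
\]
The body $tK\cap W$ is spanning in $W$, because $t\ge\lambda_w$. By Lemma~\ref{lem:geo}(1) and (2),
\[
t^D\vol(K)\ll Mt^k\cdot t^w\vol(K\cap W).
\]
Since $\pi K$ is spanning, Lemma~\ref{lem:geo}(2) and (4) now give $|\pi K\cap\pi\Gamma|\ll Mt^{k-(D-w)}$. As $\Z$ is torsion-free, $\phi$ vanishes on $\Gamma\cap W$, and so it factors through $\pi\Gamma$. Thus $F(1)$ lies in a homomorphic image of $\pi K\cap\pi\Gamma$, and Lemma~\ref{lem:geo}(3) proves \eqref{eq:reduce}.

Let $w_0$ and $w_1$ be the numbers of indices $1\le i\le s$ with $\lambda_i\le1$ and $\lambda_i\le H$, respectively. We apply \eqref{eq:reduce} in one of three ways.
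\begin{itemize}
\item If $D-w_1\ge k$, take $w=w_1$, $t=H$ and $d=D-w_1$.
\item If $D-w_0\le k$, take $w=w_0$, $t=1$ and $d=k$.
\item Otherwise $w_0<D-k<w_1$. Take $w=D-k$, $t=\lambda_w\in(1,H]$ and $d=k$.
\end{itemize}
In each case the volume is $O_{D_0}(MH^{k-d})$.
\end{proof}

The lemma needs a growth bound at every scale down to $t=1$. A fiber product with a single $R_p$ supplies one. Call a prime \emph{$(F,H)$-good} if it divides no nonzero element of $F(2H)$.

\begin{lemma}\label{lem:fiber}
Let $F$ be a frame of dimension $D$, let $H\ge1$, and let $p$ be $(F,H)$-good. Let $R\subseteq\Z_p$ be a GAP of rank at most $k$ containing $0$. Then, for some integer $d$ with $k\le d\le D+k$, the set $\{n\in F(1):n\bmod p\in R\}$ lies in a GAP of rank at most $d$ and volume $O_{D,k}(|R|H^{k-d})$.
\end{lemma}

\begin{proof}
Write $R$ in the form \eqref{eq:gap} with all $N_i\ge1$. Define a frame $F'=(\Gamma',K',\phi')$ of dimension $D+k$ by
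\begin{gather*}
\Gamma'=\Big\{(x,z)\in\Gamma\times\Z^k:\ \phi(x)\equiv\sum_iz_ie_i\pmod p\Big\},\\
K'=K\times\prod_i[-N_i,N_i],\qquad\phi'(x,z)=\phi(x).
\end{gather*}
Since $R\subseteq R[1]$, the set in question lies in $F'(1)$. For $1\le t\le H$, differences of elements of $F'(t)$ lie in $F(2H)$. So reduction modulo $p$ is injective on $F'(t)$, and by construction its image lies in $R[t]$. By \eqref{eq:growth}, $|F'(t)|\le3^k|R|t^k$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Constructing a frame}

\begin{prop}\label{prop:frame}
Let $k,\eps,X,L$ and the $R_p$ be as in Theorem~\ref{thm:gap}. Let $T\subseteq\Z\cap[-N,N]$ satisfy $0\in T$ and $T_p\subseteq R_p$ for all $p\in\cP$. Then there are a frame $F$ of dimension $O_{k,\eps}(1)$ and a positive integer $H\gg_{k,\eps}(X/L)^{1/k}$ such that $T\subseteq F(1)$ and at least three quarters of the primes in $\cP$ are $(F,H)$-good.
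\end{prop}

\begin{proof}
Constants here depend on $k$ and $\eps$. Put $B=T\cup(-T)$ and $U=(X/L)^{1/k}\ge X^{\eps/k}$. For an integer $1\le t\le U/12$, the set $tB$ has diameter at most $N^2$, and $(tB)_p\subseteq R_p[t]$. By \eqref{eq:growth} and Lemma~\ref{lem:sieve},
\begin{equation}\label{eq:tB}
|tB|\le2(3t)^kL\le X\qquad(1\le t\le U/12).
\end{equation}
Let $J=\lfloor\frac12\log_2U\rfloor$. Since $|2^JB|\le X$, there is $l=2^j$ with $0\le j<J$ and $|2lB|\le X^{1/J}|lB|$. Note that $l\le\sqrt U$ and $X^{1/J}\ll1$.

Apply Theorem~\ref{thm:freiman} to $lB$ and replace the resulting GAP by its difference set, which still contains $lB$ because $0\in lB$. We obtain an integer $m\ll1$, a box $\cB=\prod_{i\le m}[-N_i,N_i]$ and a homomorphism $\phi:\Z^m\to\Z$ such that
\[
lB\subseteq\phi(\cB\cap\Z^m),\qquad|\cB\cap\Z^m|\ll|lB|,\qquad\phi\text{ is injective on }2\cB\cap\Z^m.
\]
For $b\in lB$, let $\tilde b$ be its unique preimage in $\cB\cap\Z^m$. By injectivity on $2\cB\cap\Z^m$, the preimage of $b+b'$ is $\tilde b+\tilde b'$ whenever $b,b',b+b'\in lB$. So the set $\tilde B=\{\tilde b:b\in B\}$ is symmetric and contains $0$, and induction gives $l\tilde B\subseteq\cB$.

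Let $K$ be the convex hull of $\tilde B$, and let $\Gamma$ be the intersection of $\Z^m$ with the span of $\tilde B$. Then $F=(\Gamma,K,\phi)$ is a frame of some dimension $D\le m$, with $K$ spanning and $T\subseteq F(1)$. The linear extension of $\phi$ is at most $N$ in absolute value on $K$, so $F(t)\subseteq[-tN,tN]$. Since $lK\subseteq\cB$, Lemma~\ref{lem:geo}(1) and (2) give
\begin{equation}\label{eq:dense}
|(D+2)lK\cap\Gamma|\ll|lK\cap\Gamma|\ll|lB|=|l\tilde B|.
\end{equation}

We next compare $F(t)$ with a sumset of $B$, using Ruzsa's covering argument. Let $Z$ be a maximal subset of $(D+1)K\cap\Gamma$ for which the sets $z+l\tilde B$, $z\in Z$, are disjoint. These sets lie in $(D+2)lK\cap\Gamma$, so $|Z|\ll1$ by \eqref{eq:dense}. By maximality,
\[
(D+1)K\cap\Gamma\subseteq Z+2l\tilde B.
\]
Let $t$ be a positive integer and $x\in tK\cap\Gamma$. By Carath\'eodory's theorem, $x=\sum_{i=0}^Dt_i\tilde b_i$ with $\tilde b_i\in\tilde B$, $t_i\ge0$ and $\sum t_i=t$. The point $\sum\lfloor t_i\rfloor\tilde b_i$ lies in $t\tilde B$, and it differs from $x$ by an element of $(D+1)K\cap\Gamma$. Hence $F(t)\subseteq\phi(Z)+(t+2l)B$, and so
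\[
|F(t)|\ll|3tB|\qquad\text{for all integers }t\ge l.
\]

Take $H=\lfloor cU\rfloor$, where $c=c(k,\eps)>0$ is small. For large $X$ we have $H\ge l$. The last display and \eqref{eq:tB} give $|F(2H)|\ll c^kX$, so we can fix $c$ with $|F(2H)|\le X/8$. Also $F(2H)\subseteq[-N^2,N^2]$. By \eqref{eq:div}, at most $|\cP|/4$ primes of $\cP$ divide a nonzero element of $F(2H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $A$ is nonempty. After translating $A$ and the $R_p$ we have $0\in A\subseteq[-N,N]$. Apply Proposition~\ref{prop:frame} with $T=A$, and choose an $(F,H)$-good prime $p\in\cP$. Lemma~\ref{lem:fiber} with $R=R_p$ gives an integer $d$ with $k\le d\ll_{k,\eps}1$, and a GAP containing $A$ of rank at most $d$ and volume
\[
\ll_{k,\eps}LH^{k-d}\ll_{k,\eps}L(L/X)^{(d-k)/k}.\qedhere
\]
\end{proof}

\section{Partial containment: Proof of Theorem~\ref{thm:robust}}\label{sec:robust}

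\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Put
\[
\eta=\frac1{\log\log X},\qquad\Delta=\lfloor\sqrt{\log X}\rfloor,\qquad J=\left\lceil\frac{\log X}{\log\Delta}\right\rceil,\qquad t=\Delta!\,J\Delta.
\]
Then $\eta^{J+1}=X^{-o(1)}$ and $t=X^{o(1)}$. We may assume that $S$ is nonempty and $\beta>2\eta$. Some element of $S$ lies in $R_p$ for at least $\eta|\cP|$ primes $p\in\cP$. Translate $S$ and the $R_p$ so that this element is $0$; now $S\subseteq[-N,N]$. Let $\cP_0=\{p\in\cP:0\in R_p\}$.

We construct elements $a_1,a_2,\dots$ of $S$ and sets $\cP_0\supseteq\cP_1\supseteq\cdots$ such that $0,a_1,\dots,a_j$ lie in $R_p$ for every $p\in\cP_j$. At stage $j$, put
\[
E_j=\{c_1a_1+\dots+c_ja_j:\ c_i\in\Z,\ 0\le c_i<\Delta\},
\]
with $E_0=\{0\}$. Call $a\in S$ \emph{popular} if it lies in $R_p$ for at least $\eta|\cP_j|$ primes $p\in\cP_j$. Suppose that some popular $a$ satisfies $qa\notin E_j-E_j$ for all integers $1\le q<\Delta$. Then set $a_{j+1}=a$, and let $\cP_{j+1}$ consist of the $p\in\cP_j$ for which $a$ lies in $R_p$. If there is no such $a$, stop.

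By construction, $|E_j|=\Delta^j$. For $j\le J$ we have $X(\cP_j)\ge\eta^{J+1}X=X^{1-o(1)}$, and $E_j$ has diameter at most $J\Delta N\le N^2$. Moreover, for $p\in\cP_j$, the set $(E_j)_p$ lies in $R_p[J\Delta]$, which has at most $X^{1-\eps+o(1)}$ elements. Lemma~\ref{lem:sieve}, applied with $\cP_j$, gives $\Delta^j<X$. As $\Delta^J\ge X$, the process stops at some $j<J$.

Let $T$ be the set of popular elements at this last stage; note that $0\in T$. For each $a\in T$ there is $1\le q<\Delta$ with $qa\in E_j-E_j$. Hence $\Delta!\,a$ is a signed sum of at most $t$ terms taken from $a_1,\dots,a_j$. Since $p\ge X>\Delta$, it follows that
\[
T_p\subseteq\{x\in\Z_p:\ \Delta!\,x\in R_p[t]\}\qquad\text{for every }p\in\cP_j,
\]
and that the set on the right is a GAP of rank at most $k$. Its size is at most $L'=(3t)^kL=X^{o(1)}L$. For large $X$ we have $L'\le X(\cP_j)^{1-\eps/2}$, so Proposition~\ref{prop:frame} applies to $T$ with $\cP_j$, $L'$ and $\eps/2$. It gives a frame $F$ of dimension $O_{k,\eps}(1)$ with $T\subseteq F(1)$, and an integer $H\ge(X^{1-o(1)}/L)^{1/k}$, such that at least three quarters of the primes in $\cP_j$ are $(F,H)$-good.

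On average over $p\in\cP_j$, at most $\eta|S|$ elements of $S\setminus T$ lie in $R_p$. So for at least half of these primes the number is at most $2\eta|S|$. Choose such a prime $p$ that is also $(F,H)$-good. Then at least $(\beta-2\eta)|S|$ elements of $T$ lie in $R_p$. By Lemma~\ref{lem:fiber}, applied with the original progression $R_p$, these elements lie in a GAP of rank at most $d$ and volume $O_{k,\eps}(LH^{k-d})$, where $k\le d\ll_{k,\eps}1$.
\end{proof}

\section{Applications}\label{sec:app}

In this section $\cP$ is the set of all primes in $[y,2y]$, so that $X=y^{1-o(1)}$.

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Let $L$ be the maximum on the left and $I$ the infimum on the right, and fix $\eps\in(0,1)$. Each term of the infimum with $d\le k/\eps$ is $\gg_{k,\eps}L$, by Proposition~\ref{prop:converse}. Each other term is at least $y^{1-\eps}\ge y^{-\eps}L/2$. Hence $L\ll_{k,\eps}y^\eps I$.

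In the other direction, letting $d\to\infty$ shows that $I\le y$. If $L>X^{1-\eps}$, it follows that $I\le y^{\eps+o(1)}L$. Otherwise Theorem~\ref{thm:gap} gives $d\ge k$ with $V_d(S)\ll_{k,\eps}X(L/X)^{d/k}$. Then $V_d(S)^{k/d}X^{1-k/d}\ll_{k,\eps}L$, so $I\le y^{o(1)}L$. Since $\eps$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
We begin as in \cite[Section 1.4]{CMY}. Let $p\in\cP$, and write $\|\cdot\|$ for the distance to the nearest integer. By Fourier inversion and the hypothesis, there is $u\not\equiv0\pmod p$ with
\[
\frac1{2p}\le\prod_{s\in S}|\cos(\pi us/p)|\le\exp\Big(-\sum_{s\in S}\|us/p\|^2\Big).
\]
So $\|us/p\|>y^{-\sigma/2}\log y$ for only $O(y^\sigma/\log y)=o(|S|)$ elements $s\in S$. The others lie, modulo $p$, in an arithmetic progression of length at most $L=5y^{1-\sigma/2}\log y$.

Apply Theorem~\ref{thm:robust} with $k=1$, $\eps=\sigma/4$ and $\beta=1-o(1)$. It places all but $o(|S|)$ elements of $S$ in a GAP of rank at most $d$ and volume at most $y^{1-d\sigma/2+o(1)}$, where $1\le d\ll_\sigma1$. This volume is at least $(1-o(1))y^\sigma$, so $d\le2/\sigma-2+o(1)$. As $d$ is an integer, $d\le2/\sigma-2$ for large $y$.
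\end{proof}

\end{document}
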